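# Exact cooling-rate exponent in a seeded model of glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Ising model with plaquette interactions, cooled to zero temperature at a constant rate $r$, when a random fraction $p$ of the spins is fixed. We prove that on the infinite lattice the model crystallizes for every $0<p<1$, and that the residual energy equals $r^{18/5}$ up to powers of $\ln(1/r)$. The very slow, possibly logarithmic, decay seen in simulations of the pure model therefore does not survive any concentration of seeds, not even one that vanishes slowly with $r$. The exponent is the ratio of the energy to the barrier of a $3\times3\times3$ droplet.

## 1 Introduction

A glass retains an excess energy which depends only weakly on the rate at which it was cooled. Shore, Holzer and Sethna [1] showed that growing energy barriers, the usual explanation of this behaviour, can appear without quenched disorder. Such barriers also occur in the three-dimensional Ising model with plaquette interactions [2].

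Lipowski and Johnston [3] simulated this model under cooling at a constant rate $r$. They found a residual energy $\delta U\sim r^{0.2}$ and suggested that the asymptotic law is logarithmic. They also observed that with 5% of the spins fixed, slow cooling produces the crystal (see also [4]). Later simulations reached $r=10^{-7}$ without deciding between a small power and a logarithm [5]. In a related two-dimensional model, a similar regime crosses over to a faster power law [6]. To our knowledge, neither a cooling law nor crystallization has been proved for the three-dimensional model.

Finite systems are much better understood. A trap of energy $E$ and barrier $b$ keeps a population of roughly $r^{E/b}$ [7], and the least such ratio determines the optimal rate of simulated annealing [8]. These results do not apply to an infinite lattice, where the barriers are unbounded and the initial energy is extensive. Recent volume-independent spectral gaps for non-monotone spin systems [9] concern a fixed temperature.

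In this paper we determine the exact cooling exponent of the seeded model on the infinite lattice, for the protocol of [3]. The result holds for all initial temperatures and all seed concentrations $0<p<1$. It does not decide the logarithmic law at $p=0$.

In section 2 we state the theorem and calculate the barriers. Section 3 treats the cooling of a small box and proves the lower bound. In section 4 we show that the seeds crystallize any initial state. Section 5 shows that the infinite system behaves locally like a small box, which completes the proof. Section 6 contains a discussion.

## 2 Model and its basic properties

### 2.1 Definitions and main result

The Hamiltonian is
$$H=-\sum S_iS_jS_kS_l, \tag{2.1}$$
where $S_i=\pm1$ and the sum runs over the plaquettes of $\mathbb Z^3$. Each site is independently a *seed* with probability $p$, and seeds are fixed at $+1$. Every other spin flips at the Metropolis rate $\min(1,e^{-\Delta H/T})$, where
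$$T=T_0-rt,\qquad 0\le t\le\tau=T_0/r .$$
The initial configuration is arbitrary, except that its joint law with the seeds is translation invariant. Let $m(r)$ be the mean density of minus spins at time $\tau$, and $\delta U(r)$ the mean excess energy per site. Put $\Lambda=\ln(1/r)$.

**Theorem.** *For every $T_0>0$ there are $c,C,r_0>0$ such that, for $r<r_0$ and $\Lambda^{-1/300}\le p<1$, both $m(r)$ and $\delta U(r)$ lie between*
$$c\,p^{98}(1-p)^{27}\,(r\Lambda^2)^{18/5}\qquad\text{and}\qquad r^{18/5}\Lambda^{C}. \tag{2.2}$$
*In particular, $\ln\delta U(r)/\ln r\to18/5$ for every fixed $0<p<1$.*

We identify a configuration with its set $A$ of minus spins and write $X_t$ for the process. A plaquette is *broken* if it contains an odd number of sites of $A$. The number $E(A)$ of broken plaquettes will be called the energy. With $\beta=2/T$, the flip rate is $e^{-\beta(\Delta E)^+}$ and $\dot\beta=r\beta^2/2$. Flipping a site which lies in $k$ broken plaquettes gives $\Delta E=12-2k$.

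The *chain in a finite box* is the dynamics with all outside spins held at $+1$. Its generator $\mathcal L_\beta$ is symmetric for $\langle f,g\rangle_\beta=\sum_Ae^{-\beta E(A)}f(A)g(A)$, and
$$\mathcal E_\beta(f)=-\langle f,\mathcal L_\beta f\rangle_\beta=\sum_{\{A,A'\}}e^{-\beta\max(E(A),E(A'))}\,(f(A)-f(A'))^2 .$$
The sum is over *edges*, i.e. pairs which differ by one flip.

Throughout, $r$ is small, distances are in the sup norm, and $c,C$ depend only on $T_0$. A quantity is *negligible* if it is uniformly $O(r^k)$ for every $k$. We put
$$\beta_1=\Lambda^{1/4},\qquad \beta_*=5\Lambda,\qquad \varepsilon=e^{-\beta_1/2},\qquad d=\lceil\Lambda^{13}\rceil,$$
and $Q_a=[-a,a]^3$, $Q=Q_{3d+1}$. The box $Q$ consists of 27 translates of $Q_d$ and meets $o(\Lambda^{40})$ plaquettes.

### 2.2 Energy barriers

For finite $A$, let $b(A)$ be the least $h$ such that the sites of $A$ can be deleted one by one without the energy exceeding $E(A)+h$. Seeds never obstruct such a path. The next lemma extends the row-by-row removal of a cube [1,2] to arbitrary shapes.

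**Lemma 1.** $\;b(A)\le\min\{\tfrac5{18}E(A),\ \tfrac16E(A)+4,\ 42\sqrt{|A|}\}.$

*Proof.* For a finite planar set $Y$, let $e(Y)$ count the broken plaquettes in its plane. Then $E(A)$ is the sum of $e$ over the slices of $A$ in all three directions. The ends of the top and bottom rows show that $e(Y)\ge4$ if $Y\neq\emptyset$. Applied to symmetric differences, this shows that a finite set is determined by its broken plaquettes. Label the axes so that $x,y,z$ take $n_1\le n_2\le n_3$ values on $A$. Then
$$E(A)\ge4(n_1+n_2+n_3). \tag{2.3}$$

Consider the planar cut which keeps the part of $Y$ in $\{y<j\}\cup\{y=j,\,x<i\}$. The broken plaquettes between columns $x$ and $x+1$ are the jumps of the finitely supported sequence $y\mapsto 1_Y(x,y)+1_Y(x+1,y)$ mod 2. The cut replaces a tail of this sequence by zeros, which does not increase the number of jumps. The only exception occurs when both sites $(i-1,j)$, $(i,j)$ of the *step* lie in $Y$. Then one further entry changes, and $e$ grows by at most 2.

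Now delete the sites of $A$ in decreasing lexicographic order of $(z,y,x)$. Suppose that the sites below $(k,j,i)$ remain. The slices with a step are:

- the planes $z=k$ and $y=j$, both with the step $(i-1,j,k),(i,j,k)$;
- the planes of fixed $x<i$, with the step $(x,j,k),(x,j+1,k)$;
- the planes of fixed $x\ge i$, with the step $(x,j-1,k),(x,j,k)$.

Hence $b\le2n_1+4$, and (2.3) gives the second bound.

The first bound follows from (2.3) in four cases.

- If $n_1\ge3$, then $b/E\le(2n_1+4)/(12n_1)\le5/18$.
- If $n_1=2<n_2$, then $b/E\le8/32$.
- If $n_1=1$, the first kind of step cannot lie in $A$, so $b/E\le2/12$.
- If $n_1=n_2=2$ and the first kind of step lies in $A$, the two values of $x$ are $i-1$ and $i$. At most one of their steps lies in $A$, since $y$ takes only two values. If the first kind of step does not lie in $A$, the excess is at most 4. Thus $b/E\le6/24$.

For the third bound put $s=\lceil\sqrt{|A|}\rceil$. In each direction choose a family of planes with spacing $s$ which contains at most $|A|/s$ sites of $A$. Deleting these sites costs at most $36\sqrt{|A|}$. The remaining pieces share no plaquette and have $n_1\le s-1$. Deleting them in turn costs at most $2\sqrt{|A|}+4$ more. ∎

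The constant $5/18$ is attained by the cube $D=\{1,2,3\}^3$, for which $E(D)=36$.

**Lemma 2.** *A path of flips inside $D$ which starts from $D$ and deletes the central site reaches energy at least 46.*

*Proof.* Draw each minus spin as a unit cube. Broken plaquettes correspond to unit edges which belong to an odd number of these cubes. We use $\Delta E=12-2k$ to list all moves that stay below 46.

- From $D$, only a corner ($k=3$) can be deleted, giving $E=42$.
- With one corner missing, we can restore it or delete one of its three neighbours ($k=5$), giving $E=44$. All other sites have $k\le3$.
- With these two sites missing, we can undo the last move or delete the third site of the row ($k=7$), giving $E=42$. Restoring the corner gives 46, and all other sites have $k\le4$.
- With the row missing, we can restore either end, which leads to the previous case. All other sites have $k\le4$.

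The central site is present in all these states. ∎

### 2.3 Cutting a domain

**Lemma 3.** *For every finite $A$ and every box $R$ we have $E(A\cap R)\le E(A)$. Moreover, for $Q_a\subset Q$ there is a function $\kappa$ on the subsets of $Q\setminus Q_a$ such that, for $A\subset Q$ and $\beta\ge\beta_1$,*
$$E(A)\ge E(A\cap Q_a)+\kappa(A\setminus Q_a),\qquad\sum_{\omega\ne\emptyset}e^{-\beta\kappa(\omega)}\le\varepsilon. \tag{2.4}$$

*Proof.* Let $A_z$ be the horizontal slices of $A$, and let per denote the planar perimeter. Then
$$E(A)=\sum_ze(A_z)+\sum_z\operatorname{per}(A_z\triangle A_{z+1}).$$
Since $\operatorname{per}(A_a)\le\sum_{z\ge a}\operatorname{per}(A_z\triangle A_{z+1})$, discarding the part $z>a$ lowers $E$ by at least $\sum_{z>a}e(A_z)$.

Apply this to the six faces in turn, and let $\kappa$ be the sum of $e$ over all discarded slices. The discarded set is determined by the $\kappa$ broken plaquettes of these slices, which are chosen among at most $C|Q|$ possibilities. The sum in (2.4) is therefore at most $(1+e^{-\beta})^{C|Q|}-1\le\varepsilon$. ∎

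## 3 Cooling

We first estimate the probability of climbing to a given energy. Let $N(\Gamma)$ be the number of configurations with $E<\Gamma$. In $Q$ we have $N(\Gamma)\le\Lambda^{40\Gamma}$.

**Lemma 4.** *Let the chain in a box of $v$ sites start from $A$ at time $s$, with $\beta$ nondecreasing. For $\Gamma>E(A)$, the probability of reaching $E\ge\Gamma$ by time $t$ is at most*
$$vN(\Gamma)\,e^{-\beta(s)(\Gamma-E(A))}\int_s^te^{-(\beta(u)-\beta(s))}du .$$

*Proof.* We may take $\Gamma$ to be an integer. Let $\nu_u$ be the law of the chain killed at $E\ge\Gamma$, and put $g=\nu e^{\beta E}$. By reversibility,
$$\dot g=\mathcal L_\beta g+\dot\beta Eg. \tag{3.1}$$
The maximum principle gives $g_u\le\exp[\beta(s)E(A)+(\Gamma-1)(\beta(u)-\beta(s))]$. Mass is lost at a rate of at most $vN(\Gamma)e^{-\beta(u)\Gamma}\max g_u$. ∎

### 3.1 Lower bound

With probability $p^{98}(1-p)^{27}$, the cube $D$ contains no seed and the 98 sites around it are seeds. The spins in $D$ then form an autonomous chain.

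Fix $\beta_0>2/T_0$ at which $\emptyset$ has Gibbs probability above $3/4$ for this chain, and let $\beta(s)=\beta_0$. At $\beta_0$ the chain mixes in a bounded time, during which the rates change by $O(r)$. Hence it is empty at time $s$ with probability at least $1/2$. The same holds for a chain which starts from $D$ at a much later time $t$ and follows the schedule backwards to $s$.

Without killing, (3.1) gives $\dot g\ge\mathcal L_\beta g$. So $g_t(D)$ is at least the mean of $g_s$ for this backward chain, and
$$\nu_t(D)\ge\tfrac14e^{-36\beta(t)}.$$

Choose $t$ so that $e^{-10\beta(t)}=c_1r\Lambda^2$. By Lemma 4, the chain started from $D$ at time $t$ reaches energy 46 with probability at most
$$Ce^{-10\beta(t)}/\dot\beta(t)\le C'c_1 .$$
For small $c_1$ this is at most $1/2$. By Lemma 2, the centre of $D$ is then minus at time $\tau$ with probability at least $\frac18(c_1r\Lambda^2)^{18/5}$. In that case some plaquette meeting $D$ is broken. Translation invariance gives both lower bounds in (2.2).

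### 3.2 Upper bound in a small box

From now on we replace $\beta$ by $\min(\beta,\beta_*)$, which is justified in section 4, and set $\beta=\beta_*$ after time $\tau$. Divide $[0,\tau]$ into $\lceil\Lambda^6\rceil$ *windows* of equal length $w$. Then $\beta=\beta_*$ in the last window, and
$$w\dot\beta\le C\Lambda^{-4}. \tag{3.2}$$

**Proposition 5.** *Let the chain in $Q$, with arbitrary seeds, start from $\emptyset$ at a time when $\beta\ge\beta_1$. It is nonempty at time $\tau$ with probability at most $r^{18/5}\Lambda^C$.*

*Proof.* Leaving $\emptyset$ during the last window has probability at most $\tau|Q|e^{-12\beta_*}$. It therefore suffices to bound, for each earlier window $I$, the probability that the chain visits $\emptyset$ in $I$ but not in the next window $I'$.

Let $\beta$ be the value at the start of $I$, or at the start of the chain if that is later. Take $\Gamma\le5\Lambda/\beta$ and write $N=N(\Gamma)$. By Lemma 4, the probability of reaching $E\ge\Gamma$ between the first visit and the end of $I'$ is at most
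$$2w|Q|Ne^{-\beta\Gamma}. \tag{3.3}$$

Otherwise the chain stays in the component $\mathcal K$ of $\emptyset$ in $\{E<\Gamma\}$. Each $A\in\mathcal K$ is joined to $\emptyset$ by a self-avoiding path in $\mathcal K$ which rises by at most $\min\{\Gamma-E(A),b(A)\}$. By Lemma 1 this is at most
$$h=\min\{5\Gamma/23,\ (\Gamma+24)/7\}.$$
As in [10], the Cauchy–Schwarz inequality along these paths gives $\langle f,f\rangle\le N^2e^{\beta h}\mathcal E(f)$ for $f$ supported in $\mathcal K\setminus\{\emptyset\}$.

Let $f_u(A)$ be the probability of staying in this set from time $u$ to the end of $I'$. With the inner product taken at $\beta(u)$, the backward equation and (3.2) give
$$\frac d{du}\langle f_u,f_u\rangle\ge(N^{-2}e^{-\beta h}-\dot\beta\Gamma)\langle f_u,f_u\rangle .$$
At the start of $I'$ we thus have $f^2\le CNe^{\beta\Gamma}\exp(-wN^{-2}e^{-\beta h})$. This is negligible provided that
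$$wN^{-2}e^{-\beta h}\ge\Lambda^2. \tag{3.4}$$

If $\beta<\Lambda/100$, take $\Gamma=5\Lambda/\beta$. Then $N=r^{-o(1)}$ and $\beta h\le0.75\Lambda$. So (3.4) holds, and (3.3) is at most $r^{4-o(1)}$.

If $\beta\ge\Lambda/100$, take $\beta\Gamma=\frac{23}5(\Lambda-C_1\ln\Lambda)$. Then $\Gamma\le460$, so $N$ is at most a fixed power of $\Lambda$, and $e^{-\beta h}\ge r\Lambda^{C_1}$. For large $C_1$, (3.4) holds and (3.3) is at most $r^{23/5-1}\Lambda^C$. ∎

## 4 Crystallization

We use the standard finite speed of propagation. Two copies driven by the same clocks, whose initial spins and seeds agree within distance $R$ of a site, agree at that site up to time $cR$, except with probability $e^{-cR}$. For the upper bound we may therefore turn all sites outside a cube $\mathcal V$ of radius $C\tau$ into seeds.

Once $\beta\ge\beta_*$, an uphill flip has rate at most $r^{10}$. Capping $\beta$ thus changes the process in $\mathcal V$ with probability $O(r^6)$. From now on $X_t$ denotes this finite, capped process.

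**Proposition 6.** *Let $w_0=r^{-1/4}$. The following holds for all seed configurations outside a set of negligible probability. If $\beta_1\le\beta(t)\le2\beta_1$, then for every value of $X_t$ and every translate $Q'$ of $Q$,*
$$\mathbb P(X_{t+w_0}\cap Q'\ne\emptyset)\le\tfrac12,\qquad \mathbb P(E(X_{t+w_0}\cap Q')>\Lambda)\ \text{ is negligible.}$$

The proof occupies the rest of this section.

### 4.1 Effect of the seeds

Put $\ell=\lceil\Lambda^{0.005}\rceil$ and $\rho=\lceil\Lambda^{0.06}\rceil$. Divide the lattice into cubic cells of side $\ell$. A cell is *good* if each of its nonempty seed-free subsets breaks a plaquette inside the cell.

A subset which breaks none has an indicator of the form $f_1(x)+f_2(y)+f_3(z)$ mod 2. There are at most $2^{3\ell}$ such subsets. Each nonempty one has at least $\ell^2$ sites, since it is either the whole cell or meets every line in some direction. As $p\ell\ge4$, a cell is bad with probability at most $2^{3\ell}(1-p)^{\ell^2}\le e^{-\ell}$.

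Join cells which are within distance $\rho$. At most $(C\rho^3)^M$ connected sets of $M$ cells contain a given cell, and each is at least half bad with probability at most $2^Me^{-\ell M/2}$. Except with negligible probability, every connected set of $M\ge\Lambda$ cells meeting $\mathcal V$ is therefore at least half good. We fix such a seed configuration.

A *cluster* is a seed-free set which is connected when sites within distance $\rho$ are joined. Every configuration splits uniquely into clusters at mutual distance greater than $\rho$, and their energies add. Each good cell met by a cluster $\gamma$ contributes to its energy, so
$$|\gamma|\le\ell^3\max\{\Lambda,2E(\gamma)\}. \tag{4.1}$$

Let $G=\Lambda^{0.96}$. Call $\gamma$ *light* if $E(\gamma)\le G$, *heavy* otherwise, and *very heavy* if $E(\gamma)>100G$. By (4.1),
$$|\gamma|\le\rho E(\gamma)/200\quad\text{for heavy }\gamma. \tag{4.2}$$
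By (2.3), a cluster has diameter at most $\rho E(\gamma)$. Hence at most $\Lambda^{4k}$ clusters of energy $k\le100G$ contain a given site.

### 4.2 Erosion of heavy clusters

Consider the chain in a box $B$ of side $Cw_0$ centred on $Q'$, at the constant value $\beta=\beta(t)$. Let $\mu$ be its Gibbs measure, and normalize $\mathcal E$ accordingly. Let $W(A)$ be the total energy of the heavy clusters of $A$. We claim that, if $\mu(f^2)=1$,
$$\mu(Wf^2)\le e^{\Lambda^{0.98}}\mathcal E(f)+\eta, \tag{4.3}$$
where $\eta$ denotes a negligible quantity.

Define
$$\mathcal D(f)=\sum_A\mu(A)\sum_\gamma(f(A)-f(A\setminus\gamma))^2,$$
where $\gamma$ runs over the clusters of $A$ which are not very heavy. These have at most $\Lambda^{1.02}$ sites, so Lemma 1 deletes them with barrier at most $42\Lambda^{0.51}$. A given edge lies on at most $\Lambda^{401G}$ of these paths, since the edge and $\gamma$ determine $A$. Therefore
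$$\mathcal D(f)\le e^{\Lambda^{0.97}}\mathcal E(f). \tag{4.4}$$

We shall use $f(A)^2\le2(f(A)-f(A'))^2+2f(A')^2$. With $A'=A\setminus\gamma$, the clusters which are heavy but not very heavy contribute to $\mu(Wf^2)$ at most
$$200G\,\mathcal D(f)+200G|B|\sum_{k>G}\Lambda^{4k}e^{-\beta k}.$$
The last term is negligible, since $\beta G\ge\Lambda^{1.21}$.

Now let $\gamma$ be very heavy, and let $R$ run over all cubes of side $\rho$. A plaquette lies inside $\rho(\rho-1)^2$ of these cubes and straddles the boundary of $4\rho^2$ of them. At most $12|\gamma|$ plaquettes meet $\gamma$. By (4.2),
$$\sum_R[E(\gamma)-E(\gamma\setminus R)]\ge\rho(\rho-1)^2E(\gamma)-48\rho^2|\gamma|\ge\tfrac12\rho^3E(\gamma).$$
Each term is at most $12\rho^3$, so at least $E(\gamma)/24$ cubes lower the energy when emptied. A cube meets at most one cluster. The very heavy clusters thus contribute at most $24\sum\mu(A)f(A)^2$, summed over all such pairs $(A,R)$.

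Take $A'=A\setminus R$. Emptying $R$ site by site bounds the difference terms by $C\rho^62^{\rho^3}e^{12\beta\rho^3}\mathcal E(f)$.

For the other terms, note that every cluster of $\gamma\setminus R$ comes within distance $\rho$ of $R$, so there are at most 27 of them. Their total energy is at least $100G-12\rho^3$, so one of them is heavy. By (4.2), a given $A'$ therefore arises from at most $2^{\rho^3}\rho^4W(A')$ pairs. Since $\mu(A)\le e^{-\beta}\mu(A')$, these terms sum to at most
$$48\cdot2^{\rho^3}\rho^4e^{-\beta}\mu(Wf^2)\le\tfrac12\mu(Wf^2).$$
This proves (4.3).

### 4.3 Relaxation

As in [11], we compare the spin dynamics with the birth and death of whole clusters. We use two published results.

- *Dai Pra and Posta* [12]. Consider a finite hard-core gas in which particles die at rate 1 and are born, when allowed, at a rate equal to their activity. Suppose that for each particle the activities of those incompatible with it, itself included, sum to at most $1/2$. Then $\operatorname{Ent}(g)\le2\,\mathcal E_{\rm gas}(g,\ln g)$.
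- *Salez, Tikhomirov and Youssef* [13]. For a finite irreducible reversible chain, the inequality $\operatorname{Ent}(g)\le K\mathcal E(g,\ln g)$ implies $\operatorname{Ent}(f^2)\le20K\ln(1/\theta)\,\mathcal E(f)$. Here $\theta\le1/2$ is any lower bound on the ratio of the least positive jump rate to the largest total jump rate.

Let $A^h$ be the union of the heavy clusters. Given $A^h$, the light clusters form a hard-core gas with activities $e^{-\beta E(\gamma)}$. Those containing a given site have total activity at most $e^{-\beta}$. Both results apply, with $\ln(1/\theta)\le\Lambda^2$. The mean conditional entropy of $f^2$ given $A^h$ is thus at most $40\Lambda^2\mathcal D(f)$.

Taking $f=1$ in (4.3) gives $\mu(A^h\neq\emptyset)\le\eta$. By (4.2), the light clusters incompatible with a possible value $Y$ of $A^h$ have total activity at most $E(Y)$. Hence
$$\mu(A^h=Y)\ge(1-\eta)e^{-(\beta+1)E(Y)}.$$
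The relative entropy of the law of $A^h$ under $f^2\mu$ is therefore at most $(\beta+1)\mu(Wf^2)+\eta$. The chain rule for entropy, (4.3) and (4.4) now give
$$\operatorname{Ent}_\mu(f^2)\le e^{\Lambda^{0.99}}\mathcal E(f)+\eta. \tag{4.5}$$

The relative entropy of the chain starts below $13\beta|B|$ and decreases at a rate of at least $\mathcal E(f)$, where $f^2$ is its density. By (4.5) it is negligible after time $w_0$, and so is the total variation distance from $\mu$.

Under $\mu$, a light cluster meets $Q'$ with probability at most $|Q|e^{-\beta}=o(1)$. The total energy $Z$ of such clusters satisfies
$$\mu(e^{\beta Z/2})\le\prod_\gamma(1+e^{-\beta E(\gamma)/2})\le2 .$$
So $\mu(Z>\Lambda)$ is negligible. In the absence of heavy clusters, Lemma 3 gives $E(A\cap Q')\le Z$.

It remains to restore the cooling. During time $w_0$, $\beta$ changes by $\Delta\beta\le C\Lambda r^{3/4}$. The likelihood ratio of the cooled chain with respect to the constant-temperature chain has second moment at most $\exp(C|B|w_0(\Delta\beta)^2)\le2$. By Cauchy–Schwarz, probabilities that are $o(1)$ or negligible remain so. Finite speed of propagation transfers them from $B$ to $\mathcal V$. This proves Proposition 6. ∎

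## 5 From a small box to the infinite lattice

Finite speed of propagation allows influence to travel a distance of order $1/r$, while Proposition 5 concerns a box of logarithmic size. We close this gap with an energy estimate in the spirit of Saint-Venant's principle [14]. Let $U_{s,t}$ be the transition operator of the chain in $Q$, with arbitrary seeds.

**Proposition 7.** *Let $F$ depend only on $A\cap Q_d$, with $|F|\le1$. Let $\beta(s)\ge\beta_1$ and $s\le t\le\tau+1$. If $A$ and $A'$ agree in $Q_{2d}$ and have energy at most $55\Lambda$, then $U_{s,t}F(A)-U_{s,t}F(A')$ is negligible.*

### 5.1 Proof of Proposition 7

Let $V_a$ be the space of functions of $A\cap Q_a$, and put $n=\lceil\Lambda^3\rceil$. It suffices to prove the following statement.

$(*)$ *Let $F\in V_{a_0}$, $|F|\le1$ and $a_0+n^2\le2d$. Evolve $F$ over a time interval of length at most $w$. On $\{E\le60\Lambda\}$ the result is within $e^{-n/4}$ of a function in $V_{a_0+n^2}$ which is bounded by 1.*

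Indeed, by Lemma 4 the chains started from $A$ and $A'$ reach energy $60\Lambda$ with negligible probability. We can thus apply $(*)$ to successive intervals, backwards from $t$. The radius grows by $O(\Lambda^{12})<d$ in total.

To prove $(*)$, let $s$ now denote time measured backwards from the end of the interval, and keep $\beta(s)$ constant on either side of the interval. Let $\beta_0$ be its least value. Subscripts $s$ and $0$ refer to $\beta(s)$ and $\beta_0$.

**Step 1: averaging over the outside.** Define
$$(P_ag)(A)=\sum_{\omega\subset Q\setminus Q_{a+1}}q_0(\omega)\,g((A\cap Q_a)\cup\omega),$$
where $q_0$ is the probability measure proportional to $e^{-\beta_0E(\omega)}$ on seed-free sets. This is a projection onto $V_a$.

Let $\mathcal B$ be either $\langle\cdot,\cdot\rangle_0$ or $\mathcal E_0$. Write $\mathcal B=\mathcal B'+\mathcal B''$, where $\mathcal B'$ retains the states, or the edges between states, in which the shell $Q_{a+1}\setminus Q_a$ is empty. On these states the inner and outer energies add, so $P_a$ is an orthogonal projection for $\mathcal B'$.

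For $v\in V_a$, (2.4) gives $\mathcal B''(v)\le\varepsilon\mathcal B'(v)$. In the case of $\mathcal E_0$ this holds because only flips in $Q_a$ contribute, and both ends of such an edge have the same outer part. It follows that
$$|\mathcal B(P_ag,h)-\mathcal B(g,P_ah)|\le2\sqrt{\varepsilon\,\mathcal B(g)\mathcal B(h)}. \tag{5.1}$$

Define $P_a(s)$ in the same way, with weights $q_s$ at $\beta(s)$. For $v\in V_a$, summing over the outer part gives
$$\langle v,(1-P_a(s))g\rangle_s=\langle v\chi_a,g\rangle_s .$$
Here $\chi_a=1$ if the shell is occupied, and $\chi_a=1-Z_1/Z_2$ otherwise. The number $Z_2$ normalizes $q_s$, and
$$Z_1=\sum_{\omega\subset Q\setminus Q_a}e^{-\beta(s)[E((A\cap Q_a)\cup\omega)-E(A\cap Q_a)]}.$$
By (2.4), both numbers lie in $[1,1+\varepsilon]$. Also by (2.4), the shell is occupied with conditional probability at most $\varepsilon$, given $A\cap Q_a$. Thus $v\chi_a\in V_{a+1}$ and $\|v\chi_a\|_s^2\le2\varepsilon\|v\|_s^2$.

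We can therefore iterate this identity. For
$$\Pi(s)=(1-P_{a+1}(s))(1-P_{a+2}(s))\cdots(1-P_{a+n}(s))$$
and $v\in V_{a+1}$ we obtain
$$|\langle v,\Pi(s)g\rangle_s|\le(2\varepsilon)^{n/2}\|v\|_s\|g\|_s. \tag{5.2}$$

**Step 2: a space-time norm.** Put $\lambda=1/w$. For $u=u(s,A)$, with unitary Fourier transform $\hat u$ in $s\in\mathbb R$, define
$$\|u\|_*^2=\int\big[(|\xi|+\lambda)\|\hat u(\xi)\|_0^2+\mathcal E_0(\hat u(\xi))\big]d\xi,$$
$$\mathcal A(u,\varphi)=\int\langle\partial_su+\lambda u-\mathcal L_su,\varphi\rangle_s\,ds .$$
Let $\mathcal A_0$ be the same form at the constant value $\beta_0$. Then $|\mathcal A_0(u,\varphi)|\le\|u\|_*\|\varphi\|_*$. Following Kaplan [15], the choice $\hat\varphi=(1+i\operatorname{sgn}\xi)\hat u$ gives
$$\mathcal A_0(u,\varphi)=\|u\|_*^2,\qquad\|\varphi\|_*=\sqrt2\|u\|_*. \tag{5.3}$$
By interpolation between $L^2$ and $H^1$ in time, a multiplier $M(s)$ acts on the first part of this norm with bound
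$$C\big(\sup\|M\|+\lambda^{-1}\sup\|\partial_sM\|\big). \tag{5.4}$$

By (5.1), $P_a$ is symmetric up to $2\sqrt\varepsilon$, both for $\|\cdot\|_*$ and for $\mathcal A_0$. Since it is a projection, $\|1-P_a\|_*\le1+2\sqrt\varepsilon$. For $a'\le a$ we have $(1-P_a)P_{a'}=0$, and taking adjoints gives $\|P_{a'}(1-P_a)\|_*\le C\sqrt\varepsilon$.

Next, $q_s\le2q_0$ and $q_0(\omega\ne\emptyset)\le\varepsilon$. Hence
$$\sum_\omega\frac{(q_s-q_0)^2}{q_0}\le C\varepsilon,\qquad\sum_\omega\frac{(\partial_sq_s)^2}{q_0}\le C\lambda^2|Q|^2\varepsilon .$$
Cauchy–Schwarz in $\omega$ and (5.4) give $\|P_a(\cdot)-P_a\|_*\le\varepsilon^{1/3}$. Adding the factors of $\Pi$ one at a time, starting from the right, we find
$$\|\Pi-(1-P_{a+n})\|_*\le Cn\varepsilon^{1/3}=o(1). \tag{5.5}$$

**Step 3: contraction.** Let $\partial_s\psi=\mathcal L_s\psi$ with $\psi(0)=F$. For $a\ge a_0$ put
$$u_a(s)=e^{-\lambda s}(1-P_a)\psi(s)\quad(s\ge0),\qquad u_a(s)=0\quad(s<0).$$
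This function is continuous at $0$. For $s>0$,
$$\partial_su_a+\lambda u_a-\mathcal L_su_a=-e^{-\lambda s}(\partial_s-\mathcal L_s)P_a\psi\in V_{a+1}.$$
This expression, $u_a$ and $\partial_su_a$ are all bounded by $C|Q|e^{-\lambda s}$. By (5.2),
$$|\mathcal A(u_a,\Pi\varphi)|\le e^{-n}\|\varphi\|_*. \tag{5.6}$$

We now compare $\mathcal A$ with $\mathcal A_0$. On states and edges of energy at most $n$, their weights differ by the factor $e^{-(\beta(s)-\beta_0)E}$. By (3.2) this factor is $1+O(1/\Lambda)$, with derivative $O(\lambda/\Lambda)$, so (5.4) applies. The other states and edges have total weight at most $C|Q|e^{-\beta_1n/2}$, and there we use the uniform bounds on $u_a$ and $\partial_su_a$. Thus
$$|\mathcal A(u_a,\varphi)-\mathcal A_0(u_a,\varphi)|\le\big(o(1)\|u_a\|_*+e^{-n}\big)\|\varphi\|_*. \tag{5.7}$$

We have $u_{a+n}=(1-P_{a+n})u_a$. In $\mathcal A_0(u_{a+n},\varphi)$, move $1-P_{a+n}$ onto $\varphi$ by (5.1), replace it with $\Pi$ by (5.5), and apply (5.7) and (5.6). The result is
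$$|\mathcal A_0(u_{a+n},\varphi)|\le\big(o(1)\|u_a\|_*+Ce^{-n}\big)\|\varphi\|_* .$$
By (5.3), $\|u_{a+n}\|_*\le\frac12\|u_a\|_*+Ce^{-n}$. Since $\|u_{a_0}\|_*\le r^{-C}$, after $n$ iterations the function $u=u_{a_0+n^2}$ satisfies $\|u\|_*^2\le e^{-n}$.

If $E(A)\le60\Lambda$, this gives
$$\int u(s,A)^2ds\le we^{300\Lambda^2-n}.$$
As $u$ is $C|Q|$-Lipschitz in $s$, it follows that $|u(s,A)|\le e^{-n/4-1}$. For $s\le w$ this proves $(*)$, with the approximation $P_{a_0+n^2}\psi(s)$. ∎

### 5.2 Proof of the upper bound

Fix seeds as in Proposition 6. Let $\beta(t_0)=\beta_1$ and $t_j=t_0+jw_0$ for $1\le j\le\Lambda^2$. At all these times $\beta\le2\beta_1$. Let $\sigma$ be the first time $t\ge t_1$ at which $E(X_t\cap(x+Q_d))>2\Lambda$ for some $x$.

Take $F$ as in Proposition 7 and consider the process $s\mapsto U_{s,t}F(X_s\cap Q)$. Its drift comes only from flips in the outermost layer of $Q$, since elsewhere in $Q$ the rates are those of the chain in $Q$. For $t_1\le s<\sigma$, subadditivity of $E$ gives $E(X_s\cap Q)\le54\Lambda$. By Proposition 7, the drift is then negligible. The same holds for every translate of $Q$.

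First let $F$ be the indicator of $E(A\cap Q_d)>2\Lambda$, and put
$$\Psi_s=\int_s^{\tau+1}U_{s,t}F(X_s\cap Q)\,dt .$$
Before $\sigma$, the drift of $\Psi$ is bounded above by a negligible quantity. By Proposition 6, $E(X_{t_1}\cap Q)\le\Lambda$ except with negligible probability. Lemmas 3 and 4 then show that $\mathbb E\Psi_{t_1}$ is negligible, and so is $\mathbb E\Psi_{\sigma\wedge\tau}$.

If $\sigma\le\tau$ and the threshold is exceeded at $x=0$, then $\Psi_\sigma\ge\int_0^1e^{-|Q|t}dt\ge1/(2|Q|)$. This event therefore has negligible probability. Summing over the $O(r^{-3})$ relevant translates shows that $\mathbb P(\sigma\le\tau)$ is negligible.

Now let $F$ be the indicator of $0\in A$, and take $t=\tau$. By Proposition 6, $X_{t_j}\cap Q=\emptyset$ for some $j$, except with negligible probability. Optional stopping between the first such time and $\sigma\wedge\tau$, together with Proposition 5, gives
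$$\mathbb P(0\in X_\tau)\le\max_jU_{t_j,\tau}F(\emptyset)+\eta\le r^{18/5}\Lambda^C .$$
The reductions of section 4 add $O(r^6)$. Every broken plaquette contains a minus spin, so $\delta U\le24m$. This completes the proof of the theorem. ∎

## 6 Discussion

We have shown that slow cooling of the seeded plaquette model always ends in the crystal, and we have found the exact exponent of the residual energy.

(i) *The logarithmic law.* In [3] a characteristic length is obtained from $\delta U\sim1/l_0$ or $\delta U\sim1/l_0^2$. With either relation, any concentration of seeds makes $l_0$ a power of $1/r$.

The seeds are essential for the exponent. Let $p=0$ and start from independent unbiased spins. Flipping the plane $z=0$ is a symmetry, so the products $S_{(x,0,0)}S_{(x,0,1)}$ have mean zero. Two such products at distance $C\tau$ are almost independent, and they differ with probability at least $1/3$. In that case one of the plaquettes between them is broken, so $\delta U\ge cr$. Whether the pure model obeys a power law or a logarithmic law remains open.

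(ii) *Origin of the exponent.* By Lemma 1, large droplets have $E/b\ge6-o(1)$. They freeze early, but they are already too rare to matter. The exponent is set by a droplet of 27 spins, with $E/b=36/10$. This explains why it depends neither on $p$ nor on what happens near the glassy transition.

(iii) *Range of validity.* The theorem is asymptotic, and its constants are far from optimal. It makes no numerical prediction at the rates used in simulations. For small $p$ it guarantees crystallization once $r\le\exp(-p^{-300})$. The true dependence of the critical cooling rate on $p$ is not known.
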